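\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered]{algorithm2e}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Short proofs for orienting undirected phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short proofs of the two main results of Huber et al.\ on
orienting undirected phylogenetic networks. The first characterizes the networks
that can be oriented with a prescribed root and prescribed in-degrees. We show
that it follows in a few lines from a folklore greedy argument. The second states
that orienting a binary network into a class satisfying three conditions is
fixed-parameter tractable (FPT) in the level. We prove it, under a weaker
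hypothesis, by fixing the root, shortening each blob, and trying all orientations
of what remains. As an example, we apply the result to tree-child networks. The
other five classes considered by Huber et al.\ are treated in an appendix.
\end{abstract}

\section{Introduction}

A phylogenetic network is a graph that represents an evolutionary history in
which lineages may merge as well as split. Such a history has a direction, but
the data often yield only an undirected network. It is then natural to ask
whether a root and directions can be supplied. Huber, van Iersel, Janssen, Jones,
Moulton, Murakami and Semple~\cite{HIJ} answered two versions of this question.

In the first version, the root and all in-degrees are prescribed. The answer is
that, provided the in-degrees have the right sum, the only obstruction is a
so-called degree cut. The original proof is an induction that deletes an edge,
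suppresses its ends, and follows degree cuts through this operation case by case.
We instead list the vertices greedily. An incomplete list exhibits a degree cut,
and a complete list gives the orientation (see Theorem~\ref{thm:char}).
Uniqueness and a linear-time algorithm follow (see Theorem~\ref{thm:unique}).

In the second version, the network is binary and nothing is prescribed, but the
orientation must belong to a given class~$C$. This problem is FPT in the level if
$C$ is blob-determined, leaf-addable and $\ell$-chain
reducible~\cite[Theorem~5]{HIJ}. The original proof shortens the chains of leaves
before the root is known. It must therefore transfer all feasible root positions
back to the long chains, and then reconcile the positions found in different
blobs. We fix the root first and shorten only paths that have no root in their
interior. Neither step is then needed, and an orientation of a shortened blob is
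transferred back by subdividing its arcs (see Theorem~\ref{thm:fpt}). This proof
does not use the first result. It also makes the auxiliary notion of rooted
$\ell$-chain reducibility unnecessary in the applications, and four of the six
classes in~\cite{HIJ} are covered by a single lemma (see
Section~\ref{sec:classes} and Appendix~\ref{app}).

Several of the ideas we use come from earlier work. The greedy list is Dhar's
burning algorithm~\cite{Dhar}, which is related to acyclic orientations
in~\cite[Theorem~3.1]{BCT}, and it is essentially Algorithm~1 of~\cite{HIJ}.
Kir\'aly and P\'alv\"olgyi~\cite[Theorems~2 and~4]{KP} use it, together with the
same count of arcs, to characterize the in-degrees of acyclic orientations, and
they describe the greedy argument as folklore. Our proof of
Theorem~\ref{thm:char} runs their argument directly on degree cuts, without the
induction, and we claim no new idea for it. The new simplification concerns the
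FPT theorem. Here the closest work is that of Schestag and
Zeh~\cite[Sections~2 and~3]{SZ}, who also guess the root edge and leave the root
of each blob unsuppressed; Lemma~\ref{lem:blobs} is in essence their reduction to
blobs. They go on to design algorithms for individual classes, which are faster
than ours and need a more detailed analysis, whereas we prove the general
theorem. Lastly, the idea of shortening chains, and the observation that three
leaves on a chain suffice, are due to~\cite{HIJ}.

\section{Preliminaries}

Our terminology is that of~\cite{HIJ}. An \emph{undirected (phylogenetic)
network} on a non-empty finite set~$X$ is a connected simple graph without
vertices of degree~$2$ whose vertices of degree~$1$, the \emph{leaves}, form the
set~$X$. A \emph{directed (phylogenetic) network} on~$X$ is an acyclic digraph
without parallel arcs such that exactly one vertex, the \emph{root}, has
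in-degree~$0$; the root has out-degree~$2$; no vertex has in-degree and
out-degree both~$1$; and the vertices of out-degree~$0$, the \emph{leaves}, have
in-degree~$1$ and form the set~$X$. Every vertex of a directed network can be
reached from the root. A \emph{reticulation} is a vertex of in-degree at
least~$2$. A network is \emph{binary} if all vertices other than the leaves and
the root have total degree~$3$.

Let $N=(V,E,X)$ be an undirected network and let $e\in E$. We write $N_\rho$ for
the graph obtained by subdividing $e$ with a new vertex~$\rho$. An
\emph{orientation of $N$ rooted at~$e$} is a directed network on~$X$ with
root~$\rho$ that is obtained by directing the edges of~$N_\rho$.

A \emph{blob} is a maximal biconnected subgraph with at least three vertices,
directions being ignored. If all degrees are at most~$3$, then distinct blobs are
vertex-disjoint. An edge lies in a blob precisely if it is not a cut-edge. The
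\emph{reticulation number} of a connected graph is its number of edges minus its
number of vertices plus one. The \emph{level} of a network is the largest
reticulation number of one of its blobs, or~$0$ if there is no blob.

\section{Orientations with a prescribed root and prescribed in-degrees}

In this section, $N=(V,E,X)$ is an undirected network, not necessarily binary,
and $e\in E$. Each $v\in V$ has a desired in-degree $d^-(v)$, where $d^-(v)=1$ if
$v$ is a leaf and $1\le d^-(v)<\deg(v)$ otherwise. An \emph{orientation of
$(N,e,d^-)$} is an orientation of~$N$ rooted at~$e$ that has these in-degrees.

\subsection{Characterizing orientability}

\begin{definition}[\cite{HIJ}]
A \emph{degree cut} for $(N,e,d^-)$ is a pair $(V',E')$, where $V'\subseteq V$
and $E'$ is an edge cut of~$N_\rho$, such that
\begin{enumerate}[label=(\roman*),nosep]
\item the component of $N_\rho\backslash E'$ containing $\rho$ has no vertex
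in~$V'$;
\item every edge of $E'$ has exactly one end in~$V'$; and
\item every $v\in V'$ is an end of at least one, and fewer than $d^-(v)$, edges
of~$E'$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{HIJ}}]\label{thm:char}
The triple $(N,e,d^-)$ has an orientation if and only if it has no degree cut and
$\sum_{v\in V}d^-(v)=|E|+1$.
\end{theorem}

\begin{proof}
Suppose there is an orientation. Counting its arcs gives the sum. If $(V',E')$
were a degree cut, let $P$ be the component of $N_\rho\backslash E'$
containing~$\rho$. By acyclicity, some vertex $v\notin P$ has all its parents
in~$P$. Its $d^-(v)\ge1$ incoming arcs then lie in~$E'$. So $v\in V'$ by (i)
and~(ii), contradicting~(iii).

Conversely, suppose both conditions hold. Start a list with~$\rho$ and, for as
long as possible, append an unlisted vertex $v$ that has at least $d^-(v)$ listed
neighbours in~$N_\rho$. All vertices get listed, since otherwise the edges
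between listed and unlisted vertices, together with their unlisted ends, would
form a degree cut. Direct every edge from its earlier end to its later end. The
result is acyclic, and every $v\in V$ has in-degree at least $d^-(v)$. As there
are only $|E|+1=\sum_{v\in V}d^-(v)$ arcs, equality holds for every~$v$. By the
assumptions on~$d^-$, the only source is $\rho$ and the sinks are exactly the
leaves, so this is an orientation of $(N,e,d^-)$.
\end{proof}

\subsection{Finding the orientation}

\begin{theorem}[{\cite[Theorem~2]{HIJ}}]\label{thm:unique}
The triple $(N,e,d^-)$ has at most one orientation. In time $O(|E|)$, one can
find it or decide that there is none.
\end{theorem}

\begin{proof}
Given two orientations, consider the arcs of the first that are reversed in the
second. As the in-degrees agree, equally many of these arcs enter and leave each
vertex. An acyclic set of arcs with this property is empty.

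For the algorithm, check the sum and build the list above by reading it as it
grows. On reading a vertex, increase a counter at each unlisted neighbour~$v$,
and append $v$ when its counter reaches $d^-(v)$. Each edge is inspected at most
twice. At the end, the list gives either the orientation or a degree cut.
\end{proof}

\section{Orientations within a class of directed binary networks}

From now on, all networks are binary, and $C$ is a fixed class of directed
networks, closed under isomorphism and relabelling of leaves. A
\emph{$C$-orientation} is an orientation that belongs to~$C$. We say that $N$ can
be \emph{$C$-rooted at a leaf} if it has a $C$-orientation rooted at the edge
incident with that leaf.

\medskip
\noindent\fbox{\parbox{0.85\linewidth}{
{\sc $C$-Orientation}\\
{\bf Input:} An undirected binary network $N$.\\
{\bf Output:} Some $C$-orientation of $N$, or NO if there is none.}}
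\medskip

We first recall the three conditions of~\cite{HIJ}. The network \emph{induced} by
a blob of a directed network is obtained from the blob by giving a new leaf child
to each vertex that has degree~$2$ in the blob and is not its source. The class
$C$ is \emph{blob-determined} if a directed network lies in~$C$ exactly when all
networks induced by its blobs do. It is \emph{leaf-addable} if it is closed under
\emph{adding a leaf}, that is, subdividing an arc and giving the new vertex a new
leaf child.

For the third condition, let $M$ be an undirected network obtained from a single
blob~$B$, of reticulation number at least~$2$, by attaching a leaf to each vertex
of degree~$2$. The vertices of degree~$3$ in~$B$ divide $B$ into paths, called
\emph{sides}. Number the leaves on each side~$s$ in order as $1,\dots,n_s$. Let
$M'$ be obtained by deleting leaves, and suppressing their neighbours, so that
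$n'_s=\min(n_s,\ell)$ leaves remain on each side~$s$, and number these in the
same direction. If $C$ is \emph{$\ell$-chain reducible}, then every such $M$
satisfies the following.
\begin{enumerate}[label=(R)]
\item If $M$ can be $C$-rooted at the $j$th leaf of a side~$s$, then $M'$ can be
$C$-rooted at the $i$th leaf of~$s$ for some $i$ with $i\le j$ and
$n'_s-i\le n_s-j$.
\end{enumerate}
This is a special case of clause~(ii) of~\cite[Definition~5]{HIJ} when
$n_s\ge\ell$, and of clause~(iii), with $i=j$, when $n_s<\ell$. We use no other
part of that definition.

\subsection{Rooted blobs}

A \emph{rooted blob} is a pair $(B,r)$, where $B$ is a simple biconnected graph
with all degrees $2$ or~$3$, and $r$ is a vertex of degree~$2$. If $D$ is
obtained by directing the edges of~$B$, then $D^+$ denotes $D$ with a new leaf
child attached to each vertex of degree~$2$ other than~$r$. We call $D$ a
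\emph{good orientation} if $D^+$ is a network in~$C$ with root~$r$, and we call
$(B,r)$ \emph{good} if it has a good orientation.

Each blob $B$ of $N_\rho$ gives a rooted blob $(B,r_B)$, where $r_B$ is the
vertex of~$B$ nearest to~$\rho$. Every path from $\rho$ to~$B$ enters $B$
at~$r_B$. Every other vertex of degree~$2$ in~$B$ is incident with a cut-edge
leading away from~$\rho$.

\begin{lemma}\label{lem:blobs}
Let $C$ be blob-determined. Directing the edges of $N_\rho$ gives a
$C$-orientation of~$N$ with root~$\rho$ if and only if all cut-edges point away
from~$\rho$ and every $(B,r_B)$ receives a good orientation.
\end{lemma}

\begin{proof}
In a $C$-orientation, all vertices can be reached from~$\rho$. Hence the
cut-edges point away from~$\rho$, and $r_B$ is the source of the orientation~$D$
of~$B$. So $D^+$ is the network induced by~$B$, which lies in~$C$.

Conversely, directions as described give an acyclic digraph, since each cycle
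lies in a blob. The vertex $\rho$ has in-degree~$0$. Any other vertex that lies
in no blob, or is some~$r_B$, has in-degree~$1$. Each remaining vertex has the
same in-degree and out-degree as in the corresponding~$D^+$. Thus we have a
directed network whose blobs induce the networks~$D^+$, and so it lies in~$C$.
\end{proof}

The vertex $r$ and the vertices of degree~$3$ divide a rooted blob $(B,r)$ into
paths, which we call \emph{threads}. (If $B$ is a cycle, there is one thread,
from $r$ to~$r$.) We call $(B,r)$ \emph{$m$-short} if each thread has at most $m$
interior vertices. A \emph{subdivision} of a rooted blob is obtained by
subdividing edges and keeping the root. The next definition isolates what we need
from chain reducibility.

\begin{definition}
Let $m\ge2$. The class $C$ is \emph{$m$-bounded} if every good rooted blob is a
subdivision of a good $m$-short one.
\end{definition}

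\begin{lemma}\label{lem:reducible}
If $C$ is blob-determined and $\ell$-chain reducible, then $C$ is $m$-bounded for
some~$m$.
\end{lemma}

\begin{proof}
Choose $m\ge\max(\ell,2)$ so that the shortest good cycle, if there is one, is
$m$-short. Every good cycle is a subdivision of that one.

Let $(B,r)$ be good and not a cycle, and form $M$ by attaching a leaf to each
vertex of degree~$2$. By Lemma~\ref{lem:blobs}, $M$ can be $C$-rooted at the leaf
adjacent to~$r$. Let $B'$ be the blob of~$M'$, and let $r'$ be the neighbour of
the leaf provided by~(R). By Lemma~\ref{lem:blobs} again, $(B',r')$ is good, and
it is $m$-short because $m\ge\ell$. None of its threads is longer than the
corresponding thread of $(B,r)$; for the two threads at the root, this is what
the inequalities in~(R) say. So $(B,r)$ is a subdivision of $(B',r')$, with $r'$
identified with~$r$.
\end{proof}

\subsection{An FPT algorithm with the level as parameter}

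For $m\ge2$, let $(B_m,r)$ be obtained from $(B,r)$ by suppressing interior
vertices of each thread that has more than $m$ of them, until $m$ remain. As
$m\ge2$, this creates no loops or parallel edges.

\begin{lemma}\label{lem:shorten}
Let $C$ be leaf-addable and $m$-bounded. Then $(B,r)$ is good if and only if
$(B_m,r)$ is good. Moreover, a good orientation of $(B_m,r)$ yields one of
$(B,r)$ by subdividing arcs.
\end{lemma}

\begin{proof}
Subdividing an arc of $D$ adds a leaf to~$D^+$, so it takes good orientations to
good orientations. This proves the ``if'' part and the last statement. If $(B,r)$
is good, then it is a subdivision of a good $m$-short rooted blob. Comparing
threads, $(B_m,r)$ is a subdivision of the same rooted blob, and hence is good.
\end{proof}

\begin{algorithm}[ht]
\KwIn{An undirected binary network $N$.}
\KwOut{Some $C$-orientation of $N$, or NO if there is none.}
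\For{each edge $e$ of $N$}{
Subdivide $e$ by $\rho$, and find the rooted blobs $(B,r_B)$ of $N_\rho$\;
Search all orientations of each $(B_m,r_B)$ for a good one\;
\If{every search succeeds}{
Orient each $B$ by subdividing the orientation found for $B_m$\;
Direct the cut-edges away from $\rho$ and \Return the result\;
}
}
\Return NO\;
\caption{{\sc $C$-Orientation} for a blob-determined, leaf-addable, $m$-bounded
class $C$.\label{alg}}
\end{algorithm}

As in~\cite{HIJ}, we assume that membership of~$C$ can be tested in time bounded
by a computable function, that is, that it is decidable.

\begin{theorem}\label{thm:fpt}
Let $C$ be a blob-determined, leaf-addable class with decidable membership.
Suppose that $C$ is $\ell$-chain reducible or, more generally, $m$-bounded. Then
Algorithm~\ref{alg} solves {\sc $C$-Orientation} in time $O(g(L)\,n^2)$, where
$n$ is the number of vertices of~$N$, $L$ is its level, and $g$ is a computable
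function.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reducible}, $C$ is $m$-bounded for a constant~$m$ in either
case. The algorithm is correct by Lemmas~\ref{lem:blobs} and~\ref{lem:shorten}.

A rooted blob with reticulation number $k\le L$ has $2k-2$ vertices of
degree~$3$, by summing degrees, and therefore $(3(2k-2)+2)/2=3k-2$ threads. So
$B_m$ has at most $3L(m+1)$ edges and at most $2^{3L(m+1)}$ orientations. Testing
them all takes time at most $g(L)$, for a computable function $g\ge1$. There are
$O(n)$ choices of~$e$. For each, there are at most $n$ blobs, and the remaining
work takes time $O(n)$ by depth-first search from~$\rho$.
\end{proof}

Since $g(L)n^2\le g(L)^2n+n^3$, this also gives a running time of the form stated
in~\cite[Lemma~4]{HIJ}. As the level is at most the reticulation number, the
problem is FPT in that parameter too.

\section{Application to particular classes}\label{sec:classes}

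A directed network is \emph{tree-child} if every non-leaf vertex has a child that
is not a reticulation. In this section we prove the following
(cf.~\cite[Theorem~6]{HIJ}).

\begin{theorem}\label{thm:tc}
If $C$ is the class of binary tree-child networks, then Algorithm~\ref{alg} with
$m=3$ is an FPT algorithm for {\sc $C$-Orientation}, parameterized by the level.
\end{theorem}

\subsection{Trimming chains}

A \emph{chain vertex} of a directed network is a vertex of in-degree~$1$ that has
a leaf child. If $(u,v)$ is an arc between two chain vertices, then
\emph{trimming}~$u$ means deleting its leaf child and suppressing~$u$. The result
is again a directed network. We call $C$ \emph{trimmable} if it is closed under
this operation.

\begin{lemma}\label{lem:trim}
Every trimmable class is $3$-bounded.
\end{lemma}

\begin{proof}
Let $D$ be a good orientation of $(B,r)$. No interior vertex of a thread is a
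source. So each thread is a directed path, or consists of two directed paths that
end in the same interior vertex. The interior vertices of these directed paths
are chain vertices of~$D^+$. Trim them until at most one is left on each path.
This gives a good orientation of a $3$-short rooted blob, of which $(B,r)$ is a
subdivision.
\end{proof}

\subsection{Forbidden patterns and tree-child networks}

A \emph{pattern} is a connected digraph with at least one arc, some of whose
vertices are \emph{marked}, such that
\begin{enumerate}[label=(P\arabic*),nosep]
\item every arc enters a marked vertex or lies on an undirected cycle of the
pattern; and
\item every unmarked vertex has two outgoing arcs.
\end{enumerate}
A \emph{copy} of a pattern in a directed network is a subgraph isomorphic to it
in which the marked vertices are reticulations of the network.

\begin{lemma}\label{lem:pattern}
For any set of patterns, the class of directed networks containing no copy of any
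of them is blob-determined, leaf-addable and trimmable.
\end{lemma}

\begin{proof}
An arc entering a reticulation lies on an undirected cycle, because both parents
can be reached from the root. So, by (P1) and connectivity, every copy lies
within one blob. A vertex of a blob is a reticulation of the network exactly when
it is one of the induced network. Hence the class is blob-determined.

By (P2), every vertex of a copy is a reticulation or has two children in the
copy. Thus a copy contains no leaf, and therefore no chain vertex. Adding a leaf
and trimming do not change the set of reticulations, and every arc they create is
incident with a chain vertex of the new network. So they create no new copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
A \emph{stack} is a single arc with both ends marked. A \emph{fork} consists of
two arcs from an unmarked vertex to two marked vertices. Both are patterns, and a
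directed binary network is tree-child precisely if it contains no copy of either.
Apply Lemmas~\ref{lem:pattern} and~\ref{lem:trim} and Theorem~\ref{thm:fpt}.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:fpt} shows that chain reducibility serves only to
supply the number~$m$. For a fixed level~$L$, such a number always exists. To see
this, note that a rooted blob with reticulation number at most~$L$ is described
by one of finitely many arrangements of threads, together with a vector that
gives the number of interior vertices on each thread. By Dickson's
lemma~\cite{Dickson}, every subset of~$\mathbb{N}^d$ has finitely many minimal
elements. Applied to the vectors of the good rooted blobs, this gives a number
$m(L)\ge2$ such that each of them is a subdivision of a good $m(L)$-short one.
Now run Algorithm~\ref{alg} with $m=m(L)$, replacing the search by a finite
table. It follows that, for \emph{every} blob-determined, leaf-addable class and
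every fixed level, {\sc $C$-Orientation} can be solved in time $O(n^2)$. This
argument does not compute $m(L)$, and so it does not replace
Theorem~\ref{thm:fpt}.

We have made no attempt to optimize the dependence on~$L$. For much better bounds
for several classes, see~\cite{SZ}.

\appendix
\section{Further classes}\label{app}

Here we treat the remaining classes of~\cite[Theorem~7]{HIJ}.

\begin{theorem}
Theorem~\ref{thm:tc} also holds for the classes of binary stack-free, valid,
tree-based, reticulation-visible and orchard networks.
\end{theorem}

Membership of each class is decidable, as is clear from the descriptions below.
By Lemma~\ref{lem:trim} and Theorem~\ref{thm:fpt}, it suffices to check that each
class is blob-determined, leaf-addable and trimmable.

\subsection{Stack-free, valid and tree-based networks}

These three classes are described by forbidden patterns, so
Lemma~\ref{lem:pattern} applies.
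\begin{itemize}
\item By definition, a network is \emph{stack-free} if it contains no stack.
\item A network is \emph{valid} if and only if it contains no stack and no camel
(\cite{Mur}, as formulated in~\cite[Appendix~A]{HIJ}). A \emph{camel} has arcs
$(p,v)$, $(p,w)$, $(v,w)$ and $(v,w')$, with $w$ and $w'$ marked. Its only arc
that does not enter a marked vertex is $(p,v)$, which lies on a triangle.
\item A network is \emph{tree-based} if and only if it contains no
W-fence~\cite{Zhang,Hay}. A \emph{W-fence} consists of $2k$ distinct arcs
$(u_{i-1},v_i)$ and $(u_i,v_i)$, for $1\le i\le k$, with $u_0$, $u_k$ and all
$v_i$ marked; the vertices need not be distinct. Every arc enters a marked
vertex, and each of $u_1,\dots,u_{k-1}$ has two outgoing arcs.
\end{itemize}

\subsection{Reticulation-visible networks}

A network is \emph{reticulation-visible} if every reticulation is
\emph{visible}, meaning that it lies on all paths from the root to some one leaf.

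Adding a leaf only subdivides the paths to the old leaves, so the class is
leaf-addable. Suppose $u$ is trimmed, where $(u,v)$ is an arc between chain
vertices. A reticulation that lies on all paths to the leaf child of~$u$ also
lies on all paths to the leaf child of~$v$. So the class is trimmable.

Finally, let $w$ be a reticulation in a blob~$B$. Every leaf below~$w$ is below a
cut-arc leaving~$B$, and there is a leaf below every such cut-arc. Hence $w$ is
visible if and only if it lies on all paths from the source of~$B$ to the tail of
some one cut-arc leaving~$B$. This condition is the same in the network and in
the network induced by~$B$, so the class is blob-determined.

\subsection{Orchard networks}

Given real labels $t(v)$ on the vertices of a directed network, call an arc
$(u,v)$ \emph{strict} if $t(u)<t(v)$ and \emph{horizontal} if $t(u)=t(v)$.
By~\cite[Theorem~1]{IJJM}, a binary network is \emph{orchard} if and only if it
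has a labelling in which exactly one arc entering each reticulation is
horizontal, all other arcs are strict, and every non-leaf vertex has a strict
outgoing arc. (The extra arc above the root used in~\cite{IJJM} makes no
difference.)

Cut-arcs do not enter reticulations, so they are strict. Thus such a labelling of
a network gives one of each induced network, where each new leaf takes the label
of the head of the corresponding cut-arc. Conversely, given labellings of the
induced networks, work down from the root, adding a constant to the labels in
each blob and labelling the vertices outside blobs so that every cut-arc is
strict. Hence the class is blob-determined.

Trimming replaces two consecutive strict arcs by one strict arc, so the class is
trimmable. Lastly, suppose a leaf is added by subdividing $(u,v)$ with~$w$. If
$(u,v)$ is strict, choose $t(w)$ strictly between $t(u)$ and~$t(v)$. If $(u,v)$
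is horizontal, then $u$ also has a strict outgoing arc. So $u$ is not a
reticulation, and $(u,v)$ is the only horizontal arc at~$u$. We may therefore
lower $t(u)$ slightly and set $t(w)=t(v)$. In both cases, give the new leaf the
label $t(w)+1$. Hence the class is leaf-addable. \qed

\end{document}
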